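\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\diff}{\mathrm d}
\newcommand{\uw}{\underline\omega}
\DeclareMathOperator{\SU}{SU}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Hypersymplectic Structures on Compact Four-Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donaldson conjectured that a hypersymplectic structure on a compact 4-manifold is isotopic, with fixed cohomology classes, to a hyperk\"ahler triple. Starting from the recent solution of this conjecture, we prove it for every compact 4-orbifold. It follows that a compact hypersymplectic orbifold is either a torus or a K3 surface with an ADE configuration contracted, and that a discrete cocompact group of symmetries of a hypersymplectic 4-manifold is virtually abelian.
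\end{abstract}

\maketitle

\section{Introduction}

A triple $\uw=(\omega_1,\omega_2,\omega_3)$ of closed 2-forms on a 4-manifold or 4-orbifold is \emph{hypersymplectic} if $a^i\omega_i$ is non-degenerate for every non-zero $a\in\R^3$. Equivalently, the matrix $(\omega_i\wedge\omega_j)$ is positive definite for one of the two orientations, which is the one we use. Orbifolds are assumed connected and effective. By an \emph{isotopy} of hypersymplectic structures we mean a smooth path along which all three cohomology classes are constant.

Donaldson \cite{Don} asked whether a compact hypersymplectic manifold must carry a hyperk\"ahler metric, and Fine and Yao \cite{FY} stated the conjecture in terms of isotopies. Fine, He and Yao proved it for structures invariant under a circle action \cite{FHY}, and treated certain $\mathbb T^3$-invariant structures by the hypersymplectic flow \cite{FHY2}. The general case was settled in a recent preprint.

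\begin{theorem}[{\cite[Theorem 1.1 and its corollaries]{OAI}}]\label{smooth}
Let $\uw$ be a hypersymplectic structure on a closed connected 4-manifold $Y$, with $\int\omega_i\wedge\omega_j=2\delta_{ij}$. Then $\uw$ is isotopic to the triple of K\"ahler forms of a hyperk\"ahler metric. In particular $Y$ is diffeomorphic to $\mathbb T^4$ or to a K3 surface.
\end{theorem}

Any hypersymplectic structure satisfies the normalization after a constant linear change of the triple.

Smooth manifolds are only part of the picture. Non-collapsed limits of hyperk\"ahler K3 surfaces are orbifolds, and these are needed to fill out the period domain \cite{And,KT}. Orbifolds also arise whenever one divides a hypersymplectic manifold by a discrete group of symmetries. Many of them, such as a K3 surface with one node, are not covered by any manifold. The main result of this paper is that Donaldson's conjecture holds for all of them.

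\begin{theorem}\label{main}
Let $\uw$ be a hypersymplectic structure on a compact 4-orbifold $X$, with $\int\omega_i\wedge\omega_j=2\delta_{ij}$. Then $\uw$ is isotopic to the triple of K\"ahler forms of a hyperk\"ahler orbifold metric on $X$.
\end{theorem}

\begin{corollary}\label{classification}
A compact hypersymplectic 4-orbifold is diffeomorphic to $\mathbb T^4$, or to a complex K3 surface with a (possibly empty) ADE configuration of rational curves contracted. Each non-zero combination $a^i\omega_i$ is the K\"ahler form of a Ricci-flat K\"ahler orbifold metric.
\end{corollary}

The next statement is a counterpart of \cite{FHY} for discrete symmetry. The manifold need not be compact, and the group is not assumed to have a torsion-free subgroup of finite index.

\begin{corollary}\label{discrete}
Let a discrete group $G$ act effectively, properly and cocompactly on a connected 4-manifold $M$, preserving each form of a hypersymplectic structure $\uw$. Then $\uw$ is $G$-invariantly isotopic to a triple of parallel forms for a complete hyperk\"ahler metric. Moreover $M$ is diffeomorphic to a K3 surface or to $\R^{4-k}\times\mathbb T^k$ for some $k$, and $G$ has an abelian subgroup of finite index.
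\end{corollary}

Symplectic 4-orbifolds with vanishing canonical class have been studied through their resolutions by Chen \cite{Chen} and by Jo and Park \cite{JP}. We also begin by resolving $X$. Theorem~\ref{smooth} gives an isotopy on the resolution, but one that takes no account of the exceptional spheres. Our task is to bring it back down to $X$.

This takes three steps. First, we choose the resolution so that the exceptional spheres have the least area that any pseudoholomorphic curve can have. They then persist along the whole isotopy. Next, we modify the isotopy so that $\omega_1+i\omega_2$ does not change near these spheres, and hence descends to $X$. Finally, we recover the third form on $X$, in its original class, by duality with positive currents.

Several of the tools are familiar. The cut-off in Lemma~\ref{cutoff} is a version for closed forms of Gromov's local flexibility; see \cite{BH}. The deformation theory of the spheres is modelled on McLean's \cite{McL}. The duality is due to Sullivan \cite{Sul}. The idea of deforming two of the forms and then selecting the third from a convex set is taken from \cite{OAI}.

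We should be clear about the scope of the result. Theorem~\ref{main} uses Theorem~\ref{smooth} and does not give a new proof of it. Nor do we settle two harder problems in this area: the convergence of the hypersymplectic flow, and Donaldson's companion question \cite[\S5.3]{Don} in which only two closed forms are given.

\section{Hypersymplectic Structures Near Points and Surfaces}

We write a triple as $(\Omega,B)$, where $\Omega=\omega_1+i\omega_2$ and $B=\omega_3$. Call $\Omega$ \emph{definite} if every non-zero real combination of $\omega_1,\omega_2$ is non-degenerate. There are then unique functions $x$ and $y>0$ such that $\omega_1+i(\omega_2-x\omega_1)/y$ has square zero. We let $J_\Omega$ be the almost complex structure for which this form has type $(2,0)$. The following facts are standard; see \cite[\S2]{OAI}.
\begin{itemize}
\item The $J_\Omega$-complex lines are the real 2-planes on which $\Omega$ vanishes, and $c_1(J_\Omega)=0$.
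\item A closed triple $(\Omega,B)$ is hypersymplectic if and only if $\Omega$ is definite and $B$ tames $J_\Omega$ or $-J_\Omega$.
\item If $\Omega$ is closed and definite and $\Omega^2=0$, then $J_\Omega$ is integrable. If in addition $B$ is a K\"ahler form with $B^2=\omega_1^2$, then the triple is hyperk\"ahler.
\end{itemize}
Changing the sign of $B$ if necessary, we always assume that it tames $J_\Omega$.

If $\Omega$ vanishes on a plane $T\subset\R^4$, it induces a real bilinear pairing $T\times N\to\C$, where $N=\R^4/T$. Given identifications $T\cong\C\cong N$, we can write it as
\[
\Omega(u,v)=\alpha\,uv+\beta\,u\bar v+\gamma\,\bar uv+\eta\,\bar u\bar v .
\]

\begin{lemma}\label{linear}
Such an $\Omega$ is definite if and only if $\Omega(u,v)\neq0$ for all non-zero $u,v$. Suppose $\Omega$ is joined, through definite forms vanishing on $T$, to a form whose pairing is $uv$. Then $\alpha\neq0$, and
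\[
\frac{\Omega(u,v)}{\alpha\,uv}\notin(-\infty,0]\qquad\text{for all non-zero }u,v.
\]
\end{lemma}

\begin{proof}
A real 2-form vanishing on $T$ is non-degenerate exactly when its pairing $T\times N\to\R$ is. So $\Omega$ is definite exactly when $\Omega(u,\cdot)\colon N\to\C$ is an isomorphism for each $u\neq0$. This is the first claim.

The condition can be rewritten as $|\alpha v+\beta\bar v|\neq|\gamma v+\eta\bar v|$ for $v\neq0$. By continuity along the path, the left side is the larger. In particular it never vanishes, so $|\alpha|\neq|\beta|$, and by continuity again $|\alpha|>|\beta|$. Therefore
\[
\frac{\Omega(u,v)}{\alpha\,uv}
=\Big(1+\frac{\beta\bar v}{\alpha v}\Big)
\Big(1+\frac{(\gamma v+\eta\bar v)\bar u}{(\alpha v+\beta\bar v)u}\Big)
\]
is a product of two numbers with positive real part.
\end{proof}

A \emph{configuration} in a 4-manifold is a finite union $E=\bigcup E_i$ of closed oriented embedded surfaces which meet transversely, at most two at a point. We call the intersection points \emph{nodes}. Near a node we use coordinates in which the two branches are the coordinate planes. We use tubular neighbourhoods of $E_i$ in which the other components are fibres.

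\begin{lemma}\label{cutoff}
Let $Z$ be either a finite subset of a 4-orbifold or a configuration in a 4-manifold, and let $\uw$ be a hypersymplectic structure. Let $\uw_s$, $s\in[0,1]$, be a smooth family of closed triples defined near $Z$ and hypersymplectic at the points of $Z$, with $\uw_0=\uw$. If $Z$ is a configuration, assume that the pull-back of $\uw_s$ to each component is independent of $s$.

Then there is a hypersymplectic structure $\uw'=\uw+\diff\underline\xi$ which equals $\uw_1$ near $Z$, with $\underline\xi$ supported in any prescribed neighbourhood of $Z$. If $Z$ is finite, $\uw'$ is isotopic to $\uw$.

The construction can be made smoothly in a further parameter $t\in[0,1]$. For any given $t$, a member of the triple which does not depend on $s$ is left unchanged.
\end{lemma}

\begin{proof}
For any $\epsilon,r_0>0$ there is a smooth function $\chi\colon[0,\infty)\to[0,1]$, equal to $1$ near $0$ and supported in $[0,r_0)$, with $|r\chi'(r)|\le\epsilon$. (Take a slowly varying function of $\log r$.) If $\mu_s$ is a family of 1-forms and $\sigma$ is a function with values in $[0,1]$, write $\mu_\sigma$ for the 1-form $x\mapsto\mu_{\sigma(x)}(x)$. Then
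\begin{equation}\label{chain}
\diff(\mu_\sigma)=(\diff\mu_s)|_{s=\sigma}+\diff\sigma\wedge(\partial_s\mu_s)|_{s=\sigma}.
\end{equation}

Suppose first that $Z$ is finite. In a linear orbifold chart about a point of $Z$, let $r$ be the radius and let $\underline\mu_s$ be the primitive of $\uw_s-\uw_0$ given by radial integration. It is invariant under the local group, and $|\partial_s\underline\mu_s|\le Cr$. By \eqref{chain},
\[
\uw+\diff(\underline\mu_{\tau\chi(r)})=\uw_{\tau\chi(r)}+O(\epsilon),\qquad\tau\in[0,1].
\]
For small $\epsilon$ and $r_0$ this is the required isotopy.

Now let $Z$ be a configuration. Define $\underline\mu_s$ in the same way near each node. Its pull-back to each branch is zero. Put $\sigma=s+(1-s)\chi(r)$ and
\[
\tilde\uw_s=\uw_0+\diff(\underline\mu_\sigma)=\uw_\sigma+O(\epsilon),
\]
extended by $\uw_s$ away from the nodes. The family $\tilde\uw_s$ is hypersymplectic near $Z$ and has the same pull-backs as before. It is independent of $s$ near the nodes, and $\tilde\uw_1=\uw_1$. Also $\tilde\uw_0$ extends to a global hypersymplectic structure, differing from $\uw$ by the differential of a triple supported near the nodes.

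In a thin tubular neighbourhood of each component, now with $r$ the fibre radius, integrate $\tilde\uw_s-\tilde\uw_0$ radially along the fibres. Since the pull-back to the zero section vanishes, this gives a primitive $\underline\nu_s$. It satisfies $|\partial_s\underline\nu_s|\le Cr$, and it vanishes near the nodes, where the tubes overlap. By \eqref{chain}, with a new choice of $\chi$, the triple $\uw'=\tilde\uw_0+\diff(\underline\nu_{\chi(r)})$ has the required properties.

The cut-offs can be chosen uniformly in $t$. Both primitives are formed separately for each member of the triple, which gives the last assertion.
\end{proof}

An \emph{ADE configuration} is a configuration of spheres whose dual graph is a disjoint union of Dynkin diagrams of types $A$, $D$, $E$.

\begin{lemma}\label{germ}
Let $E\subset Y$ be an ADE configuration in an oriented 4-manifold. Let $\psi$ be an orientation-preserving diffeomorphism between neighbourhoods of $E$ which preserves each $E_i$ and its orientation. Then there is a path of diffeomorphisms $\phi_s$ of $Y$, each preserving every $E_i$, with $\phi_0=\mathrm{id}$ and $\phi_1=\psi$ near $E$.
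\end{lemma}

\begin{proof}
We may treat the connected components of $E$ separately. Order the spheres outwards, starting from the trivalent vertex if there is one and from an end otherwise. The first sphere has at most three nodes. Each later sphere meets exactly one earlier sphere and at most one later one. We compose $\psi$ with ambient isotopies to make it the identity near each sphere in turn.

Consider $E_k$. If $k>1$, then $\psi$ is already the identity near the node $p$ which $E_k$ shares with an earlier sphere, and everything below is done relative to a neighbourhood of $p$.

The pure mapping class group of a sphere with at most three marked points is trivial, as is that of a disc with at most one. So $\psi|_{E_k}$ is isotopic to the identity, fixing the nodes. Lift this isotopy to the normal bundle using a connection. We may then assume $\psi|_{E_k}=\mathrm{id}$.

Conjugation by fibrewise dilations deforms the germ of $\psi$ along $E_k$ to its normal derivative, which is an orientation-preserving bundle automorphism. The group of such automorphisms retracts to $C^\infty(S^2,S^1)$. Every map $S^2\to S^1$ has a logarithm, which can be taken to vanish near $p$ if the map equals $1$ there. So the normal derivative can be deformed to the identity.

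Each of these deformations is generated by a time-dependent vector field near $E_k$ which is tangent to all the $E_i$ and vanishes near $p$. Cutting it off in a thin tube gives an ambient isotopy which preserves every $E_i$ and is the identity near the earlier spheres.
\end{proof}

\section{Passing to the Resolution}

From now on $(X,\uw)$ is as in Theorem~\ref{main}. By Theorem~\ref{smooth} we may assume that $X$ is not a manifold.

\subsection{Hypersymplectic structures on the resolution}

The local group $\Gamma$ at a point of $X$ fixes a positive triple of 2-forms on the tangent space, so it is conjugate to a subgroup of $\SU(2)$. It therefore acts freely away from the origin, and $X$ has finitely many singular points.

In a linear chart at such a point, join $\uw$ linearly to the constant triple $\uw(0)$. Then act on this triple by a path in $\mathrm{GL}^+(3,\R)$ to make it orthonormal for the wedge product. All these triples are $\Gamma$-invariant. By Lemma~\ref{cutoff}, after an isotopy we may assume that
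\begin{equation}\label{flat}
\Omega=\diff z\wedge\diff w,\qquad\omega_3=\tfrac i2\partial\bar\partial r^2,\qquad r^2=|z|^2+|w|^2,
\end{equation}
on a neighbourhood $\{r<3\rho\}/\Gamma$ of each singular point.

Let $\pi\colon Y\to X$ be the minimal resolution in these complex charts. Its exceptional set is an ADE configuration $E=\bigcup E_i$ of $(-2)$-spheres. The form $\Omega$ extends to a closed definite form $\Omega_0$ on $Y$, which is holomorphic symplectic near $E$. Every class in $H^2(X;\R)$ has a representative vanishing on the charts \eqref{flat}. Identifying curves with their Poincar\'e duals, we have an orthogonal decomposition
\[
H^2(Y;\R)=H^2(X;\R)\oplus R,\qquad R=\operatorname{span}_\R\{E_i\},
\]
in which $[\Omega_0]=[\Omega]$.

Let $\mathcal C=\{\kappa\in R:\kappa\cdot E_i>0\text{ for all }i\}$. This is a Weyl chamber for the root system with simple roots $E_i$. For $\kappa\in\mathcal C$, the resolution of each $\C^2/\Gamma$ has a K\"ahler form giving $E_i$ the area $\kappa\cdot E_i$ \cite{Kro}. This form is exact away from $E$. Cutting off a primitive, we obtain a closed form $\hat\kappa$ on $Y$ in the class $\kappa$, which is K\"ahler on $\{r\le2\rho\}$ and supported in $\{r<3\rho\}$.

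Let $\hat\omega_3$ be obtained from $\omega_3$ by replacing $r^2$ in \eqref{flat} with $f(r^2)$. Here $f$ is smooth, convex, constant near $0$, and equal to the identity on $[\rho^2,\infty)$. Then $\hat\omega_3$ is a smooth closed form on $Y$ in the class $[\omega_3]$. It is semipositive on $\{r\le\rho\}$ and tames $J_{\Omega_0}$ elsewhere. Hence, if $\zeta$ is any closed 2-form vanishing on the charts, the triple
\begin{equation}\label{resolved}
\big(\Omega_0,\ \hat\omega_3+\delta(\hat\kappa+\zeta)\big)
\end{equation}
is hypersymplectic for all small $\delta>0$.

Since $Y$ contains a sphere of square $-2$, Theorem~\ref{smooth} shows that $Y$ is a K3 surface. It also shows the following.
\begin{itemize}
\item[$(*)$] No integral class of square $-2$ is orthogonal to all three classes of a hypersymplectic structure on $Y$.
\end{itemize}
Indeed, at the hyperk\"ahler end of the isotopy such a class would have type $(1,1)$. By Riemann--Roch it or its negative would be effective, and yet it would have zero area.

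\begin{lemma}\label{roots}
If $D\in H^2(Y;\Z)$ has $D^2=-2$ and is orthogonal to $[\omega_1],[\omega_2],[\omega_3]$, then $D$ is an integral combination of the $E_i$.
\end{lemma}

\begin{proof}
If $D\notin R$, we can choose $\zeta$ in \eqref{resolved} so that $(\kappa+[\zeta])\cdot D=0$. This contradicts $(*)$, so $D\in R$.

If $D^\perp\cap R$ is a root hyperplane, then $D$ is proportional to a root of the same square, and we are done. Otherwise $D^\perp\cap R$ meets an open Weyl chamber. The reflections in the $E_i$ preserve $H^2(Y;\Z)$, fix the classes $[\omega_j]$, and generate a group acting transitively on the chambers. So some image of $D$ under this group is orthogonal to a class $\kappa\in\mathcal C$. Taking this $\kappa$ and $\zeta=0$ in \eqref{resolved} again contradicts $(*)$.
\end{proof}

Now fix $\kappa$ by requiring $\kappa\cdot E_i=1$ for all $i$, and put $b_\delta=[\omega_3]+\delta\kappa$.

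\begin{lemma}\label{least}
For all sufficiently small $\delta>0$ the following holds. If $D\in H^2(Y;\Z)$ satisfies $D\cdot[\Omega]=0$, $D^2\ge-2$ and $D\cdot b_\delta>0$, then $D\cdot b_\delta\ge\delta$.
\end{lemma}

\begin{proof}
Otherwise there are $\delta_k\to0$ and such classes $D_k$ with $0<D_k\cdot b_{\delta_k}<\delta_k$. The orthogonal complement of $[\omega_1],[\omega_2]$ has signature $(1,19)$, and $b_0^2>0$. So the quadratic form $2(D\cdot b_\delta)^2/b_\delta^2-D^2$ is positive definite on it, uniformly for small $\delta$.

It follows that the $D_k$ are bounded, and we may assume that they are all equal to some $D\neq0$. Then $D\cdot b_0=0$, so $D^2<0$. The lattice is even, so $D^2=-2$. Lemma~\ref{roots} now gives $D\cdot b_{\delta_k}\in\delta_k\Z$, a contradiction.
\end{proof}

Fix such a $\delta$, small enough that $(\Omega_0,B_0)$ is hypersymplectic, where $B_0=\hat\omega_3+\delta\hat\kappa$. Apply Theorem~\ref{smooth} after rescaling $B_0$ by a constant, and then undo the rescaling. We obtain an isotopy
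\begin{equation}\label{path}
(\Omega_t,B_t),\qquad t\in[0,1],
\end{equation}
on $Y$, such that $\Omega_1$ is holomorphic symplectic and $B_1$ is K\"ahler. Write $J_t=J_{\Omega_t}$.

\subsection{The exceptional spheres persist}

\begin{proposition}\label{persist}
After pulling back \eqref{path} by a path of diffeomorphisms starting at the identity, each $E_i$ is $J_t$-holomorphic for every $t$.
\end{proposition}

\begin{proof}
Fix $i$, and let $I$ be the set of $t$ for which the class of $E_i$ contains an embedded $J_t$-holomorphic sphere. It contains $0$. Such a sphere is unique, by positivity of intersections and $E_i^2<0$. For this and the other standard facts about pseudoholomorphic curves used here, see \cite{MS}.

\emph{The set $I$ is open.} Let $S$ be the sphere at time $t_0$. For a small normal vector field $\nu$, the graph $\exp\nu$ is $J_t$-holomorphic exactly when $(\exp\nu)^*\Omega_t=0$. The left side is a complex 2-form on $S$ with integral zero, because $[\Omega_t]\cdot E_i=0$. Its linearization at $(t_0,0)$ is
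\[
\nu\longmapsto\diff\big((\iota_\nu\Omega_{t_0})|_S\big).
\]
Write $(\iota_\nu\Omega_{t_0})|_S=\theta+i\Phi\theta$. Definiteness says that $\nu\mapsto\theta$ identifies the normal bundle with $T^*S$, and that the endomorphism $\Phi$ has no real eigenvalue. In other words $\theta\wedge\Phi\theta\neq0$ whenever $\theta\neq0$.

Given 2-forms $f_1,f_2$ of integral zero, we must solve $\diff\theta=f_1$ and $\diff(\Phi\theta)=f_2$. Since $H^1(S)=0$, the solutions of the first equation are $\theta_0+\diff h$. The second then reads
\[
\diff(\Phi\,\diff h)=f_2-\diff(\Phi\theta_0).
\]
The operator on the left is scalar and elliptic. Integration by parts shows that its kernel and that of its adjoint consist of the constants. So there is a unique solution $\theta$, and the linearization is an isomorphism between the appropriate H\"older spaces. By the implicit function theorem $I$ is open, and the sphere depends smoothly on $t$.

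\emph{The set $I$ is closed.} The spheres have $B_t$-area $\delta$, so along any convergent sequence of times a subsequence converges to a stable map of area $\delta$. Each non-constant component covers a simple curve. Its class $D$ satisfies $D\cdot[\Omega]=0$ and $D\cdot b_\delta>0$, and $D^2\ge-2$ by adjunction since $c_1=0$. By Lemma~\ref{least} each such curve has area at least $\delta$. So the limit is a single simple sphere in the class of $E_i$, and by adjunction it is embedded.

We thus have smooth families $E_i(t)$, $t\in[0,1]$. For $i\neq j$ the intersection number is $0$ or $1$, so $E_i(t)$ and $E_j(t)$ are disjoint or meet transversely in one point. No three share a point, as the dual graph has no triangles. The traces of these families in $Y\times[0,1]$ therefore have normal crossings. A partition of unity gives a lift of $\partial_t$ tangent to all of them, and its flow is the required path of diffeomorphisms.
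\end{proof}

\section{Returning to the Orbifold}

\subsection{Matching the two ends}

Near $E$, define a complex function $\alpha_t$ by
\[
\Omega_t\wedge\overline{\Omega}_0=\alpha_t\,\Omega_0\wedge\overline{\Omega}_0.
\]
At a point of $E_i$ this is the coefficient $\alpha$ of Lemma~\ref{linear}, for $T=TE_i$ and $J_0$-linear identifications in which $\Omega_0(u,v)=uv$. So $\alpha_t$ has no zeros on a fixed neighbourhood of $E$. Define $\log\alpha_t$ there by continuity in $t$, starting from $\log\alpha_0=0$.

\begin{lemma}\label{ends}
We may assume in addition that $\Omega_1=\Omega_0$ and $\log\alpha_1=0$ near $E$.
\end{lemma}

\begin{proof}
We prolong \eqref{path} twice, each time pulling back its endpoint by a path of diffeomorphisms which preserve every $E_i$, and then reparametrize. This keeps all the properties obtained so far.

Consider a connected component of $E$, lying over $\C^2/\Gamma$. It is an ADE configuration of $(-2)$-curves in the complex surface $(Y,J_1)$. It therefore contracts to a rational double point, which is determined analytically by its Dynkin diagram \cite[Chapter III]{BHPV} and so is again $\C^2/\Gamma$. By Hartogs' theorem, $\Omega_1$ induces a $\Gamma$-invariant holomorphic symplectic form near $0\in\C^2$. By the equivariant holomorphic Darboux theorem we may take this form to be $\diff z\wedge\diff w$.

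Lifting to the minimal resolutions, we get a diffeomorphism $\psi$ between neighbourhoods of $E$ with $\psi^*\Omega_1=\Omega_0$. It may permute the $E_i$. However, every automorphism of the Dynkin diagram is induced by an element of the normalizer of $\Gamma$ in $\SU(2)$. One uses $(z,w)\mapsto(w,-z)$ for $A_n$, the binary dihedral group of twice the order for $D_n$ with $n\geq5$, and the binary octahedral group for $D_4$ and $E_6$. So we may assume that $\psi$ preserves each $E_i$. Pulling back by the path in Lemma~\ref{germ} now gives $\Omega_1=\Omega_0$ near $E$.

At this point $\log\alpha_1$ is a constant in $2\pi i\Z$ near each connected component of $E$. There is a circle action on $\C^2/\Gamma$ which multiplies $\diff z\wedge\diff w$ by $e^{i\theta}$. If $-1\in\Gamma$, take $(z,w)\mapsto e^{i\theta/2}(z,w)$. Otherwise $\Gamma$ is cyclic, so we may take it to be diagonal and use $(z,w)\mapsto(e^{i\theta}z,w)$. The action lifts to the resolution and preserves each $E_i$. Cut off its generator by a function of $r$. Pulling back by the resulting flow for time $2\pi k$ changes $\log\alpha_1$ by $2\pi ik$, and leaves $\Omega_1$ unchanged near $E$. A suitable $k$ for each component gives $\log\alpha_1=0$.
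\end{proof}

\subsection{Fixing two of the forms near the spheres}

\begin{proposition}\label{fix}
There is an isotopy $(\Omega'_t,B'_t)$ on $Y$, in the classes $([\Omega],b_\delta)$, such that $\Omega'_t=\Omega_0$ on a fixed neighbourhood of $E$ for all $t$, and $\Omega'_t=\Omega_t$ on all of $Y$ for $t=0,1$.
\end{proposition}

\begin{proof}
We construct a family of triples near $E$ to which Lemma~\ref{cutoff} applies.

\emph{The first two forms.} Let $c$ be a smooth map of $Y$, uniformly close to the identity, which collapses a small ball about each node to that node. Put $\ell_t=(\log\alpha_t)\circ c$ near $E$. Then $\ell_t$ is constant on each of these balls, $\ell_0=\ell_1=0$, and $e^{\ell_t}/\alpha_t$ is as close to $1$ as we wish.

There is a primitive $\lambda$ of $\Omega_0$ near $E$ which vanishes at every point of $E$ outside the balls. To see this, start with any primitive; one exists because $\Omega_0$ vanishes on the $E_i$. Its pull-back to $E_i$ is closed, and so equals $\diff g_i$. As the dual graph is a forest, the $g_i$ can be chosen to agree at the nodes. They then extend to a smooth function $g$ near $E$, and after subtracting $\diff g$ all the pull-backs are zero. What remains along $E_i$ is a conormal covector field, that is, a fibrewise linear function on the tubular neighbourhood. Multiply this function by a cut-off on $E_i$ which vanishes near the nodes and equals $1$ outside the balls, and subtract its differential.

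At each point of $E$, either $\diff\ell_t=0$ or $\lambda=0$. So the closed forms
\[
\Theta_{t,s}=\diff\big(e^{s\ell_t}\lambda\big)
\]
equal $e^{s\ell_t}\Omega_0$ at the points of $E$. In particular they are definite there, and they vanish on each $E_i$.

The segment from $\Omega_t$ to $\Theta_{t,1}$ has the same two properties. Indeed, for non-zero $u\in TE_i$ and $v\in TY/TE_i$,
\[
\frac{\big((1-s)\Omega_t+s\Theta_{t,1}\big)(u,v)}{\alpha_t\,\Omega_0(u,v)}
=(1-s)\frac{\Omega_t(u,v)}{\alpha_t\,\Omega_0(u,v)}+s\,\frac{e^{\ell_t}}{\alpha_t}.
\]
By Lemma~\ref{linear}, the first quotient on the right ranges over a compact subset of $\C\setminus(-\infty,0]$. So the right side is non-zero once $c$ is close enough to the identity, and the same lemma gives definiteness.

Follow this segment by the path from $\Theta_{t,1}$ to $\Theta_{t,0}=\Omega_0$. We obtain a smooth family $\Omega_{t,s}$ of closed definite forms near $E$, vanishing on each $E_i$, which runs from $\Omega_t$ to $\Omega_0$. For $t=0,1$ it is independent of $s$. Each $J_{t,s}=J_{\Omega_{t,s}}$ preserves $TE_i$. By continuity it induces the original orientations on $TE_i$ and on the normal bundle.

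\emph{The third form.} We next find closed forms $B^\sharp_t$ near $E$, with the same pull-backs to the $E_i$ as $B_t$, which tame $J_{t,s}$ along $E$ for every $s$.

In coordinates at a node of $E_i\cap E_j$, let $p_i,p_j$ be the projections to the two branches, and put
\[
P_t=p_i^*(B_t|_{E_i})+p_j^*(B_t|_{E_j}).
\]
At the node, $P_t$ tames every complex structure which preserves both branches with their orientations. So it tames all the $J_{t,s}$ nearby. The radial primitive of $B_t-P_t$ pulls back to zero on both branches. Cut it off and subtract its differential from $B_t$. This gives a closed form $\tilde B_t$ with unchanged pull-backs, which tames every $J_{t,s}$ on a fixed neighbourhood $U$ of the nodes.

Choose functions $\rho_i\ge0$ on $E_i$ which vanish near the nodes and are positive outside $U$. Let $r_i$ be the fibre radius and $\vartheta_i$ a connection form on the normal bundle of $E_i$. Near $E$, set
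\[
B^\sharp_t=\tilde B_t+K\sum_i\diff(\rho_i\,r_i^2\,\vartheta_i).
\]
Along $E_i$, the $i$th summand is $2\rho_i$ times the area form of the normal bundle. So it is non-negative on all $J_{t,s}$-complex lines, and outside $U$ it is positive on all of them except $TE_i$. On $TE_i$ the form $\tilde B_t$ is positive. By compactness, $B^\sharp_t$ has the required property when the constant $K$ is large.

\emph{Conclusion.} Near $E$, consider the path $(\Omega_t,(1-s)B_t+sB^\sharp_t)$ followed by the path $(\Omega_{t,s},B^\sharp_t)$. These triples are closed, are hypersymplectic along $E$, and have pull-backs to the $E_i$ which do not depend on $s$. Lemma~\ref{cutoff}, with parameter $t$, now gives $(\Omega'_t,B'_t)$.
\end{proof}

It follows that $\Omega'_t$ descends to a smooth path $\Omega^X_t$ of closed definite orbifold forms on $X$. They lie in the class $[\Omega]$ and equal $\diff z\wedge\diff w$ near the singular points. We have $\Omega^X_0=\Omega$, and $\Omega^X_1$ is holomorphic symplectic. Write $J^X_t$ for the corresponding almost complex structures.

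\subsection{Recovering the third form}

The forms $B'_t$ do not descend, since they give the $E_i$ positive area. We replace them as follows.

\begin{lemma}\label{tame}
For each $t$, the class $[\omega_3]\in H^2(X;\R)$ contains a closed orbifold form taming $J^X_t$.
\end{lemma}

\begin{proof}
Suppose not. The orbifold 2-forms which are positive on all $J^X_t$-complex lines form an open convex cone, and this cone misses the affine space of representatives of $[\omega_3]$. By the Hahn--Banach theorem there is a non-zero current $S$ which is non-negative on the cone, vanishes on exact forms, and satisfies $S(\omega_3)\le0$. The cone is invariant under adding forms of type $(2,0)+(0,2)$, so $S$ is a closed positive current of type $(1,1)$.

Near a singular point $J^X_t$ is the standard complex structure. So in a small chart we can write $S=i\partial\bar\partial u$, with $u$ plurisubharmonic and, after averaging, $\Gamma$-invariant. On the resolution, $u$ defines a plurisubharmonic function off $E$ which is locally bounded above. It therefore extends to a plurisubharmonic function $\tilde u$ across $E$.

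Define $\tilde S$ on $Y$ to be $S$ away from $E$ and $i\partial\bar\partial\tilde u$ near $E$. This is a closed positive current for $J_{\Omega'_t}$. It is non-zero, because a closed positive $(1,1)$-current on $\C^2$ has no mass at a point. Hence $\tilde S(B'_t)>0$.

On the other hand, $\kappa$ has a representative supported in any given neighbourhood of $E$, and $\tilde S$ is exact near $E$. So $\tilde S$ vanishes on $\kappa$. Since $\hat\omega_3$ vanishes near $E$ and represents $[\omega_3]$,
\[
\tilde S(B'_t)=\tilde S(\hat\omega_3)+\delta\,\tilde S(\hat\kappa)=S(\hat\omega_3)=S(\omega_3)\le0.
\]
This is a contradiction.
\end{proof}

\begin{lemma}\label{kahler}
The class $[\omega_3]$ contains a form $B^X$ such that $(\Omega^X_1,B^X)$ is a hyperk\"ahler triple on $X$.
\end{lemma}

\begin{proof}
Away from the singular points, $B_1$ is a K\"ahler form for $J^X_1$. In a small chart at a singular point, it lifts to a K\"ahler form on a punctured ball in $\C^2$. This extends over the origin as a closed positive current \cite{Har}. So it equals $i\partial\bar\partial u$ for a $\Gamma$-invariant plurisubharmonic function $u$, which is smooth and strictly plurisubharmonic away from $0$.

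Let $\chi$ be a radial cut-off equal to $1$ near $0$. For small $\epsilon>0$, the function $u+\epsilon\chi\log r$ is still strictly plurisubharmonic on the punctured ball, and it tends to $-\infty$ at $0$. For large $C$, its regularized maximum with $r^2-C$ is smooth, strictly plurisubharmonic and $\Gamma$-invariant on the whole ball, and equals $u$ near the boundary.

This gives an orbifold K\"ahler form which agrees with $B_1$ outside small balls about the singular points. Restriction to the complement of these balls is injective on $H^2(X;\R)$, and $b_\delta$ restricts there to $[\omega_3]$. So this K\"ahler form lies in $[\omega_3]$.

Yau's theorem holds on compact K\"ahler orbifolds: a K\"ahler class contains a K\"ahler form with any prescribed volume form of the right total volume \cite{Fau}. Since $\int\omega_3^2=\int\omega_1^2$, there is a K\"ahler form $B^X\in[\omega_3]$ with $(B^X)^2=(\operatorname{Re}\Omega^X_1)^2$, as required.
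\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A form which tames $J^X_t$ also tames $J^X_{t'}$ for $t'$ near $t$, and the taming forms in a fixed class are a convex set. By Lemma~\ref{tame} and a partition of unity on $[0,1]$, there is therefore a smooth family of closed forms $B^X_t\in[\omega_3]$ taming $J^X_t$. We may prescribe $B^X_0=\omega_3$ and, by Lemma~\ref{kahler}, $B^X_1=B^X$. The isotopy used to arrange \eqref{flat}, followed by $(\Omega^X_t,B^X_t)$, joins $\uw$ to a hyperk\"ahler triple.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{classification}]
If $X$ is a manifold, the first claim is Theorem~\ref{smooth}. Otherwise the proof above exhibits $(X,J^X_1)$ as the contraction of $E$ in the complex K3 surface $(Y,J_1)$.

Along the isotopy of Theorem~\ref{main}, $a^i\omega_i$ moves through cohomologous symplectic forms, and ends at the K\"ahler form of a Ricci-flat metric. Moser's argument applies unchanged on a compact orbifold, and gives the second claim.
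\end{proof}

\begin{proof}[Proof of Corollary~\ref{discrete}]
Apply Theorem~\ref{main} to the compact orbifold $M/G$, after a constant linear change of the triple, and lift the isotopy to $M$. The resulting hyperk\"ahler metric is complete, because $G$ acts cocompactly by isometries. The lifts of the elements of $G$ form a group $\tilde G$ which acts properly and cocompactly on the universal cover $\tilde M$.

If $\tilde M$ is compact, then $G$ is finite and $M$ is a K3 surface. If not, cocompactness implies that $\tilde M$ contains a line, so it has a non-zero parallel vector field by the splitting theorem \cite{CG}. Applying the three complex structures gives a parallel frame. Hence $\tilde M$ is flat $\R^4$, and $\tilde G\subset\R^4\rtimes\SU(2)$ is crystallographic. By Bieberbach's theorem $\tilde G$ is virtually abelian, and so is its quotient $G$.

Finally, an element of $\R^4\rtimes\SU(2)$ with non-trivial linear part has a fixed point. So $\pi_1(M)$ acts by translations, and $M\cong\R^{4-k}\times\mathbb T^k$.
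\end{proof}

\begin{thebibliography}{99}

\bibitem{And} M. T. Anderson, \emph{The $L^2$ structure of moduli spaces of Einstein metrics on 4-manifolds}, Geom. Funct. Anal. 2 (1992).

\bibitem{BH} C. B\"ar and B. Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022).

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971).

\bibitem{Chen} W. Chen, \emph{Resolving symplectic orbifolds with applications to finite group actions}, J. G\"okova Geom. Topol. 12 (2018).

\bibitem{Don} S. K. Donaldson, \emph{Two-forms on four-manifolds and elliptic equations}, in Inspired by S. S. Chern, World Scientific, 2006; arXiv:math/0607083.

\bibitem{Fau} M. Faulk, \emph{On Yau's theorem for effective orbifolds}, Expo. Math. 37 (2019).

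\bibitem{FHY} J. Fine, W. He and C. Yao, \emph{Hypersymplectic structures invariant under an effective circle action}, arXiv:2503.05272.

\bibitem{FHY2} J. Fine, W. He and C. Yao, \emph{Convergence of the hypersymplectic flow on $T^4$ with $T^3$-symmetry}, arXiv:2404.15016.

\bibitem{FY} J. Fine and C. Yao, \emph{Hypersymplectic 4-manifolds, the $G_2$-Laplacian flow and extension assuming bounded scalar curvature}, Duke Math. J. 167 (2018).

\bibitem{Har} R. Harvey, \emph{Removable singularities for positive currents}, Amer. J. Math. 96 (1974).

\bibitem{JP} W. Jo and J. Park, \emph{Topology of symplectic 4-orbifolds with vanishing canonical class}, arXiv:2611.36363.

\bibitem{KT} R. Kobayashi and A. Todorov, \emph{Polarized period map for generalized K3 surfaces and the moduli of Einstein metrics}, Tohoku Math. J. 39 (1987).

\bibitem{Kro} P. B. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. 29 (1989).

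\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{McL} R. C. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. 6 (1998).

\bibitem{OAI} OpenAI, \emph{Deforming hypersymplectic four-manifolds to hyperk\"ahler triples}, preprint, 23 September 2026 (revised 7 October 2026), \url{github.com/openai/math}.

\bibitem{Sul} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976).

\end{thebibliography}
\end{document}
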